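\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Open Problem}
\newcommand{\eps}{\varepsilon}

\title{Compatible Triangulation of Two Labeled Point Sets\\ Is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two labeled sets of $n$ points in the plane have a \emph{compatible triangulation} if one set of triples of labels triangulates both of them. The complexity of deciding whether such a triangulation exists is a problem posed by Saalfeld in 1987. We prove that it is NP-complete, even for sets in general position that have polynomially bounded integer coordinates and the same triangle, or the same rectangle, as their convex hull. The problem is also NP-complete for two polygons with holes. Under the Exponential Time Hypothesis it cannot be solved in $2^{o(\sqrt n)}$ time, which is tight up to a logarithmic factor in the exponent. The construction also gives an unconditional counterexample to the characterization of compatible point sets conjectured by Diwan, Ghosh, Goswami, and Lingas.

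\medskip
\textbf{\textit{Math. Subj. Class.}}: 68U05, 68Q17, 05C10.
\end{abstract}

\section{Introduction}

A \emph{triangulation} of a finite planar point set is a subdivision of its convex hull into triangles, meeting edge to edge, whose vertices are exactly the given points. Let $P$ and $Q$ be two sets of $n$ points that carry the same $n$ labels. A \emph{compatible} (or \emph{joint}) \emph{triangulation} of $P$ and $Q$ is a set of cyclically ordered triples of labels that lists the faces, in counterclockwise order, of both a triangulation of $P$ and a triangulation of $Q$. Some authors only ask for the same unordered triples, or for the same edges. All these definitions agree when the two convex hulls are the same labeled triangle, because the faces of a maximal planar graph are determined by the graph.

A compatible triangulation gives a piecewise linear homeomorphism that takes every point of $P$ to its partner in $Q$. For this reason such triangulations are used in cartography and in morphing. They do not always exist, and Saalfeld~\cite{saalfeld} raised the problem of deciding when they do. They can always be obtained by adding $O(n^2)$ Steiner points~\cite{souvaine_wenger}, and this many may be needed~\cite{pss}. Souvaine and Wenger~\cite{souvaine_wenger} asked whether the minimum number of Steiner points can be found in polynomial time. If the labeling may be chosen freely, the situation is expected to be different: Aichholzer et al.~\cite{aahk} conjecture that any two sets in general position with the same number of points and of extreme points can then be triangulated compatibly.

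For two simple polygons, the existence of a compatible triangulation can be decided by dynamic programming~\cite{aronov,diwan}, and a faster algorithm was given recently by Afshani et al.~\cite{afshani}. For point sets and for polygons with holes the question has remained open; see~\cite{arseneva,diwan,gpt,lubiw_mondal}. There was evidence in both directions. Diwan, Ghosh, Goswami, and Lingas~\cite{diwan} gave two necessary conditions that can be tested in $O(n^3)$ time and, supported by experiments, conjectured that they are sufficient. On the other hand, Lloyd~\cite{lloyd} showed that it is NP-complete to decide whether an arbitrary list of segments contains a triangulation. Lubiw and Mondal~\cite{lubiw_mondal} proved that minimizing the number of Steiner points is NP-hard for polygons with holes, using instances that need at least five Steiner points per clause, and they asked about the case of no Steiner points. The result closest to Saalfeld's problem was obtained in a study of plane subgraphs of drawings of complete graphs.

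\begin{theorem}[Garc\'ia, Pilz, and Tejel~\cite{gpt}]\label{thm:gpt}
It is NP-complete to decide, for two labeled point sets and an integer $k$, whether the sets have triangulations with at least $k$ edges in common.
\end{theorem}

In the reduction behind Theorem~\ref{thm:gpt}, a gadget may decline to use a segment at the price of one common edge. In Saalfeld's problem no such price can be paid, since all the edges have to be common.

In this paper we prove that Saalfeld's problem is NP-complete. From~\cite{gpt} we take the idea of two point sets that differ only inside tiny clusters, which interact through long crossing segments. As in~\cite{lubiw_mondal}, we reduce from planar monotone 3-SAT. The new ingredient, described in Section~2, is a gadget that makes a binary choice at no cost. It is a tiny triangle that is reflected in a point when we pass from $P$ to $Q$. A homeomorphism can realize this reflection as a half-turn in either sense, and the two senses force long edges in opposite directions. In Section~3 we build two point sets from a formula, combining three such triangles of two different sizes to represent a clause.

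In Section~4 we prove that the reduction is correct. As consequences, we answer the above questions of~\cite{souvaine_wenger} and~\cite{lubiw_mondal}, and we determine the complexity of the problem under the Exponential Time Hypothesis up to a logarithmic factor in the exponent. Finally, we disprove the conjecture of~\cite{diwan} without any complexity assumption.

\section{Reflecting a single triangle}

We write $z^P$ and $z^Q$ for the positions of a label $z$ in $P$ and in $Q$. A label with $z^P=z^Q$ is \emph{static}. To verify that a set of triples is a compatible triangulation, we will use the following standard fact.

\begin{lemma}\label{lem:degree}
Let $T$ be an abstract triangulated disk with coherently oriented faces. Place its vertices in the plane so that the boundary cycle becomes a convex polygon and every face becomes a nondegenerate counterclockwise triangle. Then these triangles form a triangulation of the placed vertices.
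\end{lemma}
\begin{proof}
Extend the placement linearly to a map $f$ on the disk. Consider a point that is not on the image of an edge. The number of triangles containing it equals the winding number of the boundary around it, so it is one inside the polygon and zero outside.

The two triangles at an interior edge lie on opposite sides of it, and the triangles at an interior vertex wind around it at least once. Hence $f$ is an open map on the interior of the disk. It follows that interior points are mapped to the interior of the polygon. Two of them cannot have the same image, since an open set would then be covered twice. Thus $f$ is a homeomorphism onto the polygon.
\end{proof}

A \emph{rotor} is given by a point $o$, its \emph{center}, a number $\sigma>0$, its \emph{scale}, and a linear isometry $M$. It consists of three labels $a,b,c$, its \emph{corners}, placed at $o+\sigma Mv$ in $P$ and at $o-\sigma Mv$ in $Q$, where
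\[
v=(-3,1)\ \text{ for } a,\qquad v=(1,1)\ \text{ for } b,\qquad v=(-1,3)\ \text{ for } c .
\]
Rotors will always lie in the interior of the convex hull. The \emph{local coordinates} $(X,Y)$ of a label $z$ are
\[
M^{-1}(z^P-o)/\sigma\quad\text{in } P,\qquad\qquad -M^{-1}(z^Q-o)/\sigma\quad\text{in } Q.
\]
The two coordinate systems have the same orientation, and each corner has the same coordinates in both. To the three sides of the rotor we assign the functions
\[
h_{ab}=1-Y,\qquad h_{bc}=X+Y-2,\qquad h_{ca}=Y-X-4 .
\]
Each of them vanishes on its side and is negative at the opposite corner. We say that a label is \emph{outside} a side $e$ if $h_e$ is positive at it in both $P$ and $Q$, and \emph{inside} $e$ if $h_e$ is negative at it in both. Faces of a compatible triangulation have the same orientation in $P$ and $Q$. Therefore, the third vertex of a face with side $e$ is either outside $e$ or inside $e$.

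\begin{lemma}\label{lem:forced}
Let $P$ and $Q$ be in general position, and suppose that a rotor satisfies the following conditions.
\begin{itemize}
\item[(R1)] In $P$, no segment joining two labels other than $a,b,c$ meets the triangle $abc$.
\item[(R2)] The only label inside a side is the opposite corner.
\end{itemize}
Then $abc$ is a face of every compatible triangulation, and the other face at the edge $ab$ has its third vertex outside $ab$.
\end{lemma}
\begin{proof}
Consider the triangulation in $P$. A side of the rotor that is not an edge is crossed by an edge, and by (R1) this edge starts at the opposite corner. Two such edges, for two different sides, would cross each other. Hence some side $e$ is an edge. The third vertex of the face on the inner side of $e$ is inside $e$, so by (R2) this face is $abc$. In particular $ab$ is an edge, and the third vertex of its other face is outside $ab$.
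\end{proof}

We call this third vertex the \emph{target} of the rotor.

Next we provide labels outside the sides. The \emph{axes} of a rotor are the three lines through $o$ parallel to its sides. The one parallel to $ab$ is the \emph{main} axis, and the other two are \emph{diagonal}. A static label on the main axis has $h_{ab}=1$ in both sets, so it is outside $ab$. Given a point $g\neq o$ on a diagonal axis, the \emph{guard based at $g$} is a label placed at $g+\sigma M(0,5)$ in $P$ and at $g-\sigma M(0,5)$ in $Q$. If that axis is parallel to $bc$, then $h_{bc}=3$ at the guard in both sets. If it is parallel to $ca$, then $h_{ca}=1$ in both sets. So a guard is outside the side parallel to its axis.

A \emph{state} of the rotor assigns to each side a parallel half-axis. In the \emph{forward} state, the sides $ab$, $bc$, $ca$ get the half-axes with directions $M(1,0)$, $M(-1,1)$, $M(-1,-1)$, respectively. In the \emph{backward} state they get the opposite half-axes. See Figure~\ref{fig:rotor}. We say that the rotor \emph{points} in the direction of the half-axis of $ab$. This direction determines the state, and the other two half-axes make angles of $135^\circ$ with it. In both states, the three half-axes have the same cyclic order around $o$ as their sides have around the triangle.

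\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.19]
\begin{scope}
\draw (-3,1)--(12,0)--(1,1);
\draw (1,1)--(-8,13)--(-1,3);
\draw (-1,3)--(-11,-6)--(-3,1);
\filldraw[fill=gray!35] (-3,1)--(1,1)--(-1,3)--cycle;
\node at (-2.6,-0.5) {$a$};
\node at (1.9,2.4) {$b$};
\node at (-3.1,3.3) {$c$};
\node[right] at (12,0) {$z_{ab}$};
\node[left] at (-8,13) {$z_{bc}$};
\node[below] at (-11,-6) {$z_{ca}$};
\end{scope}
\begin{scope}[shift={(35,0)}]
\draw (-3,1)--(-13,0)--(1,1);
\draw (1,1)--(11,-6)--(-1,3);
\draw (-1,3)--(8,13)--(-3,1);
\filldraw[fill=gray!35] (-3,1)--(1,1)--(-1,3)--cycle;
\node at (-3.9,2.2) {$a$};
\node at (0.6,-0.6) {$b$};
\node at (1.1,3.3) {$c$};
\node[below] at (-13,0) {$z_{ab}$};
\node[below] at (11,-6) {$z_{bc}$};
\node[right] at (8,13) {$z_{ca}$};
\end{scope}
\end{tikzpicture}
\caption{The four faces created at a rotor in the forward state (left) and in the backward state (right), drawn in $P$ for $M$ the identity.}
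\label{fig:rotor}
\end{figure}

To insert a rotor into a triangulation we use \emph{truncation}. Suppose that $o$ is an interior vertex of an oriented abstract triangulated disk. Select three edges $oz_{ab}$, $oz_{bc}$, $oz_{ca}$ whose cyclic order around $o$ is that of the sides. Replace $o$ by $b$ in the faces between $oz_{ab}$ and $oz_{bc}$, by $c$ in the faces between $oz_{bc}$ and $oz_{ca}$, and by $a$ in the faces between $oz_{ca}$ and $oz_{ab}$. Then add the four faces $abc$, $abz_{ab}$, $bcz_{bc}$, $caz_{ca}$.

The result is an oriented triangulated disk with the same boundary. Each selected edge has been doubled, and every other edge at $o$ now ends at one corner. If $\det M=1$, the new faces are oriented as $(a,b,c)$, $(b,a,z_{ab})$, $(c,b,z_{bc})$, $(a,c,z_{ca})$, and if $\det M=-1$ these orders are reversed. Hence the four new faces are counterclockwise in both $P$ and $Q$ whenever each $z_e$ is a label outside~$e$.

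\section{Structure of the two point sets}

In an instance $\Phi$ of \emph{planar monotone 3-SAT}, every clause has at most three literals, which are all positive or all negative. The instance comes with a crossing-free drawing. The variables are disjoint segments on the $x$-axis, the positive clauses are horizontal segments above this axis, and the negative clauses are horizontal segments below it. Every clause is joined to its variables by vertical segments, its \emph{legs}. De Berg and Khosravi~\cite{deberg} proved that deciding the satisfiability of such an instance is NP-complete.

By repeating literals, we may assume that every clause has a left, a middle, and a right leg, and that its segment runs from the left leg to the right leg. The upper and lower parts of the drawing can be stretched independently. So we may also assume that the segment of each variable has an interior point, its \emph{center}, with all the upper legs of the variable to its left and all the lower legs to its right. We take the $x$-coordinates of the legs, and of the centers and endpoints of the variables, to be distinct multiples of $100$. The heights of the clauses are also multiples of $100$, and all these numbers are $O(|\Phi|)$.

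The center of a leg is its midpoint, and the center of a clause is the point where it meets its middle leg. We now lengthen all clause segments and legs by $10$ at both endpoints, except that a middle leg still stops at the center of its clause. Every segment is divided by its center into two \emph{arms}. Variables and clauses have a left and a right arm. A leg has an \emph{inner} arm, directed towards the $x$-axis, and an \emph{outer} arm. See Figure~\ref{fig:layout}. Apart from each middle leg touching its clause, different segments meet only as follows.
\begin{itemize}
\item[(X1)] The inner arm of a leg crosses the left arm of its variable if the clause is positive, and the right arm if the clause is negative.
\item[(X2)] The outer arm of a left leg crosses the left arm of its clause, and the outer arm of a right leg crosses the right arm of its clause.
\end{itemize}

\begin{figure}[tb]
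\centering
\begin{tikzpicture}[scale=0.85]
\draw[thick] (0,0)--(3,0) (4,0)--(7,0) (8,0)--(11,0);
\draw[thick] (0.7,3)--(9.3,3);
\draw[thick] (1,-0.3)--(1,3.3) (5,-0.3)--(5,3) (9,-0.3)--(9,3.3);
\foreach \x/\y in {2/0,6/0,10/0,1/1.5,5/1.5,9/1.5,5/3}{
  \draw[gray] (\x-0.22,\y-0.22)--(\x+0.22,\y+0.22);
  \draw[gray] (\x-0.22,\y+0.22)--(\x+0.22,\y-0.22);
  \fill (\x,\y) circle (2.2pt);}
\foreach \x/\y in {0/0,3/0,4/0,7/0,8/0,11/0,0.7/3,9.3/3,1/-0.3,5/-0.3,9/-0.3,1/3.3,9/3.3}
  \filldraw[fill=white] (\x,\y) circle (1.7pt);
\node at (5,3.55) {$L,\ R$};
\end{tikzpicture}
\caption{A positive clause with its legs and variables. Centers are black and ends are white. The guards lie on the short diagonals. The center of the clause carries two rotors, and every other center carries one.}
\label{fig:layout}
\end{figure}

The \emph{axes} of a center are the line containing its segment and the two lines of slopes $\pm1$ through it. We define the following \emph{sites}:
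\begin{itemize}
\item the centers;
\item the \emph{ends}, that is, the endpoints of the segments that are not centers;
\item the \emph{guard sites}, at horizontal distance between $1$ and $2$ from their center: two on each diagonal half-axis of the center of a clause, and one on each diagonal half-axis of every other center;
\item the vertices of a \emph{frame}, which is a triangle or a rectangle containing everything else in its interior.
\end{itemize}
After small displacements, which do not affect (X1) and (X2), we can assume the following.
\begin{itemize}
\item[(G)] The sites are distinct. An axis contains only its center, its own ends or guard sites and, if it contains a middle leg, the center of that leg's clause. Any three collinear sites lie on an axis.
\end{itemize}
To achieve this, fix the sites one at a time, and let each segment follow its center. First fix the centers other than those of the middle legs. Then fix the center of each middle leg on the vertical line through the center of its clause. Continue with the ends and guard sites, each on its axis, and finish with the frame. Every new site avoids the earlier axes and the lines through two earlier sites. A new center also avoids the horizontal, vertical and diagonal lines through earlier centers. The only exception is the line on which the new site is required to lie. (For a rectangular frame, fix the vertical sides first, and then the lower and the upper side.) At each step $O(|\Phi|^2)$ lines are excluded, so all the sites can be chosen on a grid of polynomial size, moving each center and each end by less than $1$ in each coordinate.

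We can now define $P$ and $Q$. Let $\eps>0$ be small. Every end and every frame vertex is a static label. At the center of a variable we put a rotor of scale $\eps$, with $M$ the identity. At the center of a leg of a positive clause we put a rotor of scale $\eps$, with $M(X,Y)=(-Y,X)$. Each of these rotors gets four guards, based at the guard sites of its center. At the center $k$ of a positive clause we put two rotors of the smaller scale $\eps^2$:
\begin{align*}
L&\ \text{ has center } k-(\eps,0) \text{ and } M(X,Y)=(X,Y),\\
R&\ \text{ has center } k+(\eps,0) \text{ and } M(X,Y)=(X,-Y).
\end{align*}
We denote their corners by $a_L,b_L,c_L$ and $a_R,b_R,c_R$. Of the two guard sites on each diagonal half-axis of $k$, one is shifted by $-(\eps,0)$ to give the base of a guard of $L$, and the other is shifted by $(\eps,0)$ to give the base of a guard of $R$. For a negative clause and its legs we use the mirror image of this construction in a horizontal line. Accordingly, local arguments will be given for positive clauses only.

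There are $n=O(|\Phi|)$ labels. Each of them belongs to a site, and it lies within $O(\eps)$ of that site in both $P$ and $Q$. In the estimates below the sites are fixed and $\eps$ tends to zero. The hidden constants are formed from a bounded number of nonzero distances and determinants of sites, so they lie between $n^{-O(1)}$ and $n^{O(1)}$. Thus $\eps=n^{-\gamma}$ will be small enough, for an absolute integer constant $\gamma$.

\begin{lemma}\label{lem:structure}
The following statements hold for sufficiently small $\eps$.
\begin{itemize}
\item[(a)] Let $e$ be a side of a rotor. At every label other than the corners of this rotor, $h_e$ is either positive in both sets, or positive in one and negative in the other. In particular, (R2) holds. The labels outside $ab$ are exactly
\begin{itemize}
\item the two ends of the segment, for a variable, a left leg or a right leg;
\item the end of the leg and the corners $b_L$, $b_R$ of its clause, for a middle leg;
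\item the two ends of the clause and the corners of the other rotor, for $L$ and for $R$.
\end{itemize}
\item[(b)] Every rotor satisfies (R1).
\item[(c)] Let $u$ be the corner $a$ of the middle leg of a clause. If $z$ is a corner of $R$ or the right end of the clause, then $ub_L$ and $a_Lz$ cross in $P$. If $z$ is a corner of $L$ or the left end of the clause, then $ub_R$ and $a_Rz$ cross in $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\ell$ be the axis of the site of the rotor that is parallel to $e$. A label whose site is not on $\ell$ lies on the same side of $\ell$ in both sets, at distance $\Omega(1)$. Since the local coordinates are reversed in $Q$, its two values of $h_e$ are of order $1/\sigma$ and have opposite signs. So only labels whose sites are on $\ell$ matter, and (G) tells us which these are. The ends and the rotor's own guards on $\ell$ are outside $e$, as we saw in Section~2. Three cases remain.

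First, let $e$ be the side $ab$ of a middle leg, and let $x$ denote the horizontal coordinate measured from $\ell$. Then $h_{ab}=1+x/\eps$ in $P$ and $h_{ab}=1-x/\eps$ in $Q$. At the corners of $L$ and $R$ defined by the vector $v=(v_1,v_2)$, the values are
\[
\begin{array}{c|cc}
 & \text{in } P & \text{in } Q\\ \hline
\text{corner of } L & \eps v_1 & 2+\eps v_1\\
\text{corner of } R & 2+\eps v_1 & \eps v_1
\end{array}
\]
We have $v_1>0$ for $b$, and $v_1<0$ for $a$ and $c$, which gives the claim.

Second, let $e$ be the side $ab$ of $L$ or $R$. A corner of the other rotor has $Y=-v_2$ in both sets, so $h_{ab}=1+v_2>0$.

Third, let $e$ be another side of $L$ or $R$. The corners of the other rotor, and its guards with sites on $\ell$, lie within $O(\eps^2)$ of an axis of that rotor. This axis is parallel to $e$ and at horizontal distance $2\eps$ from the center of our rotor. Hence the two values of $h_e$ are of order $1/\eps$ and have opposite signs.

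(b) We work in $P$. Let $o$ be the site of the rotor, and let $y,z$ be labels other than its corners, with sites $s,t$. If $o$ is not on the segment $st$, then $yz$ stays at distance $\Omega(1)$ from $o$, and we are done.

Suppose that $o$ is an interior point of $st$. By (G), the three sites lie on an axis. It is an axis of $o$, because the center of a clause is the last site on the line of its middle leg. Let $e$ be the side parallel to this axis. A point $w$ of $yz$ that lies in the triangle has $-4\le h_e(w)\le0$, and it is a convex combination of $y$ and $z$ in which both weights are $\Omega(1)$. We rule this out in each of the possible cases. If $y$ and $z$ are ends or guards of our rotor, then $h_e>0$ on all of $yz$. If the rotor belongs to a middle leg, $y$ is its end, and $z$ is a corner of $L$ or $R$, then $h_e(y)=1$ and $h_e(z)\ge-3\eps$, so $h_e(w)>0$. Finally, suppose that the rotor is $L$ or $R$, that $y$ and $z$ are guards, and that $y$ belongs to the other rotor. Then $h_e(y)$ is of order $1/\eps$, while $h_e(z)$ is bounded or has the same sign as $h_e(y)$. So $|h_e(w)|$ is of order $1/\eps$.

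It remains to consider $s=o$. Then the rotor is $L$ or $R$, and $y$ is a corner of the other one. If $t$ is on the horizontal axis of the clause, then $y$ and $z$ are both outside $ab$, so $yz$ misses the triangle. Otherwise, consider the horizontal strip of height $6\eps^2$ that contains both triangles. The part of $yz$ in this strip lies within $O(\eps^2)$ of $y$, whereas our triangle is at distance $\Omega(\eps)$ from $y$.

(c) For the first claim, use the local coordinates of $L$ in $P$. Here $a_L=(-3,1)$ and $b_L=(1,1)$. The point $u$ has $X=0$ and $Y<-3$, and the point $z$ has $X>1$ and $-3\le Y\le0$. Over the interval $0\le X\le1$, the segment $a_Lz$ satisfies $-3\le Y<1$. So $ub_L$ is strictly below it at $X=0$ and strictly above it at $X=1$, and the two segments cross. For the second claim, the same inequalities hold in the local coordinates of $R$ in $Q$.
\end{proof}

The sets defined so far may contain collinear triples. However, the conclusions of Lemma~\ref{lem:structure} are expressed by strict inequalities of bounded degree, and so are proper crossings and the orientations of noncollinear triples. All the points lie on a grid of polynomial size. Hence, on a finer grid that is still of polynomial size, we can move the labels other than the frame vertices, one at a time, off all the lines through two earlier labels, while keeping all these inequalities. From now on, $P$ and $Q$ denote the resulting sets in general position. To prove that a triple is counterclockwise, it suffices to do so before this last perturbation.

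\section{Deciding the existence of a compatible triangulation}

We prove the two directions of the reduction separately.

\begin{proposition}\label{prop:sound}
If $P$ and $Q$ have a compatible triangulation, then $\Phi$ is satisfiable.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:forced} and~\ref{lem:structure}, every rotor has a target, which is one of the labels listed in Lemma~\ref{lem:structure}(a). Consider an arm that leads from a center to an end. We call it \emph{used} if this end is the target of a rotor at that center. In this case the triangulation has an edge whose endpoints are within $O(\eps)$ of those of the arm. Therefore two crossing arms are never both used. Every variable, every left leg, and every right leg has exactly one used arm. We set a variable to true if its right arm is used, and to false if its left arm is used.

We claim that every clause has a leg whose inner arm is used. Suppose that this fails for the middle leg. Then the target of the middle leg is $b_L$ or $b_R$. If it is $b_L$, then $ub_L$ is an edge, where $u$ is the corner $a$ of the middle leg. Since $a_L$ is adjacent to the target of $L$, Lemma~\ref{lem:structure}(c) shows that this target is neither a corner of $R$ nor the right end of the clause. So it is the left end, and the left arm of the clause is used. By (X2), the outer arm of the left leg is not used, and hence its inner arm is. In the same way, if the target of the middle leg is $b_R$, then the inner arm of the right leg is used. This proves the claim.

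By (X1), the variable of such a leg does not use its left arm if the clause is positive, and it does not use its right arm if the clause is negative. In both cases it satisfies the clause.
\end{proof}

\begin{proposition}\label{prop:complete}
If $\Phi$ is satisfiable, then $P$ and $Q$ have a compatible triangulation.
\end{proposition}
\begin{proof}
Fix a satisfying assignment, and choose in every clause a leg whose literal is true. We give the rotors the following states.
\begin{itemize}
\item A variable points to the right if it is true, and to the left if it is false.
\item A chosen leg points along its inner arm, and the other legs along their outer arms.
\item The rotors $L$ and $R$ both point to the left if the left leg is chosen, both point to the right if the right leg is chosen, and point towards each other if the middle leg is chosen.
\end{itemize}

Let $S$ be the point set formed by the centers of the rotors, the bases of the guards, and the static labels. Join the center of every rotor to the first point of $S$ on each of the three half-axes of its state. There is one exception. If a middle leg points along its outer arm, then its edge in this direction goes to the center of $L$ when the left leg is chosen, and to the center of $R$ when the right leg is chosen. We call all these edges \emph{required}.

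By (G), no required edge passes through a point of $S$. We check that they do not cross. The diagonal edges lie within distance $3$ of their centers. The other edges follow arms up to an error of $\eps$, or join $L$ to $R$. Our choice of states uses at most one arm of each crossing in (X1) and (X2). So it remains to look near the center $k$ of a clause. If $L$ and $R$ point towards each other, then their diagonal edges lead away from each other, and the middle leg has no edge near $k$. If both point to the left, then their two upper diagonal edges are parallel, and so are their two lower ones. The edge of the middle leg reaches the center of $L$ from below, and it stays to the left of the diagonal edges of $R$. The third case is symmetric. Hence the required edges can be extended to a triangulation $T_0$ of~$S$.

Regard $T_0$ as an abstract oriented disk, and truncate the center of every rotor, selecting its three required edges. We treat $L$ and then $R$ in every clause, and afterwards the remaining rotors. An edge is selected twice only when $L$ and $R$ point towards each other. In that case it has been doubled at $L$, and we select either copy at $R$. Finally, we replace the base of each guard by the guard itself. This gives a triangulated disk $T$ on the set of all labels, bounded by the frame. By Lemma~\ref{lem:degree}, it suffices to show that all its faces are counterclockwise in both $P$ and $Q$.

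Consider first the faces created by the truncations. We have to check that the third vertex attached in $T$ to each side $e$ is outside $e$. This holds for guards and ends. It also holds when the required edge joins $L$ and $R$, because all the corners of either rotor are outside the side $ab$ of the other. The remaining case is a middle leg that points along its outer arm. Suppose that the left leg is chosen. Then $L$ is in the backward state, so its edges for $ab$ and $bc$ have directions $(-1,0)$ and $(1,-1)$. The edge to the middle leg leaves $L$ almost vertically downwards, between these two, and so it ends at $b_L$ after the truncation of $L$. If the right leg is chosen, then the edges of $R$ for $ab$ and $bc$ have directions $(1,0)$ and $(-1,-1)$, and the edge to the middle leg ends at $b_R$. By Lemma~\ref{lem:structure}(a), both $b_L$ and $b_R$ are outside the side $ab$ of the middle leg.

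Every other face of $T$ comes from a counterclockwise face of $T_0$. In passing from $S$ to $P$ or $Q$, each of its vertices moves by $O(\eps)$. The vertices that belong to $L$, to $R$, or to their guards move only by $O(\eps^2)$. By (G), there are four cases for the sites of the three vertices.
\begin{enumerate}
\item The sites are distinct and not collinear. Then the area of the face is $\Omega(1)$, and it changes by $O(\eps)$.
\item Two sites coincide, so two vertices are the centers of $L$ and $R$ in one clause. The third vertex is not on the horizontal line through them, so it is at distance $\Omega(1)$ from this line. The area is $\Omega(\eps)$. As one side of the face has length $2\eps$ and its endpoints move by $O(\eps^2)$, the area changes by $O(\eps^2)$.
\item The sites are distinct and lie on a diagonal axis of a clause. Then two vertices lie on an axis of one of $L$ and $R$, at distance $\Omega(1)$ from each other, and the third lies on the parallel axis of the other rotor. Again the area is $\Omega(\eps)$, and it changes by $O(\eps^2)$.
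\item The sites are distinct and lie on some other axis. Since the face is not degenerate, its vertices must be the end of a middle leg, the center of this leg, and the center of $L$ or $R$. The angle of the face at the center of the leg is then close to $180^\circ$, and it is bounded by two almost vertical edges. But this center has a required diagonal edge on each side of the leg. So this case does not occur.
\end{enumerate}
Thus all the faces keep their orientation, and $T$ is a compatible triangulation.
\end{proof}

A set of triples can be checked in polynomial time, so the problem is in NP. The sets $P$ and $Q$ are constructed in polynomial time, and we can scale their grid to the integers. Together with the two propositions, this proves our main result.

\begin{theorem}\label{thm:main}
It is NP-complete to decide whether two labeled sets of $n$ points in the plane have a compatible triangulation. This holds even if both sets are in general position, have integer coordinates bounded by a polynomial in $n$, and have the same labeled triangle (or the same labeled rectangle) as their convex hull.
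\end{theorem}

In particular, Theorem~\ref{thm:gpt} already holds for $k=3n-6$. Moreover, it is NP-hard to decide whether the minimum number of Steiner points for two rectangles with points inside is zero. So, unless $\mathrm{P}=\mathrm{NP}$, this minimum can be neither computed nor approximated within any multiplicative factor in polynomial time. This answers the question of Souvaine and Wenger~\cite{souvaine_wenger}. Lubiw and Mondal~\cite{lubiw_mondal} also asked about polygonal regions. The problem stays hard for them when no hole is allowed to be a single point.

\begin{corollary}\label{cor:holes}
It is NP-complete to decide whether two labeled polygons with holes have a compatible triangulation without Steiner points, even if the outer boundary and all the holes are triangles.
\end{corollary}
\begin{proof}
Take the sets $P$ and $Q$ with a triangular frame, and a vector $d$ that is not parallel to any line through two sites. Let $d^\perp$ be its counterclockwise rotation by $90^\circ$. We make the triangle of every rotor a hole. For every end or guard $p$ we add, in both sets, a hole with vertices
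\[
p,\qquad p'=p+2\eta d,\qquad p''=p+\eta d+\eta^2d^\perp ,
\]
where $\eta=n^{-O(1)}$ is sufficiently small with respect to the grid of $P$ and $Q$. We claim that the two regions have a compatible triangulation if and only if $P$ and $Q$ do.

Suppose that $P$ and $Q$ have one. It contains the triangles of all the rotors, by Lemma~\ref{lem:forced}. An end or guard $p$ is the only label at its site. Hence every other label lies on the same side of the line through $p$ with direction $d$ in $P$ as in $Q$. It follows that $d$ points from $p$ into the same face $(p,y,z)$ in both sets. Replace this face by the hole $(p,p',p'')$ and the four faces
\[
(p,y,p'),\quad (p',y,z),\quad (p',z,p''),\quad (p'',z,p),
\]
all of which are counterclockwise for small $\eta$. The vector $d$ points into a triangle from at most one of its vertices, so these replacements do not interfere with each other.

Conversely, take a compatible triangulation of the regions. Add the triangles of the rotors, replace every $p'$ and $p''$ by $p$, and discard the faces with a repeated vertex. In both sets, the remaining triangles are counterclockwise, contain no label in their interiors, and have disjoint interiors. Indeed, by general position, any violation would also have been present before the replacement, as $\eta$ is small. Their areas add up to the area of the frame, because the total signed area of the faces and holes does not depend on the positions of the interior vertices. So they form a compatible triangulation of $P$ and $Q$.
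\end{proof}

Since the reduction uses only a linear number of points, it also gives an almost optimal lower bound on the running time.

\begin{corollary}\label{cor:eth}
For two labeled sets of $n$ points in general position, the existence of a compatible triangulation can be decided in $2^{O(\sqrt n\log n)}$ time. Under the Exponential Time Hypothesis, it cannot be decided in $2^{o(\sqrt n)}$ time.
\end{corollary}
\begin{proof}
The upper bound follows from a theorem of Marx and Miltzow~\cite{marx_miltzow}: the triangulations of an $n$-point set whose faces all belong to a given list of triangles can be counted in $n^{O(\sqrt n)}$ time. We first check that the two convex hulls have the same counterclockwise sequence of labels. Then we apply that algorithm to $P$, listing the empty triangles of $P$ that have the same orientation in $Q$. By Lemma~\ref{lem:degree}, it counts the compatible triangulations.

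The Exponential Time Hypothesis excludes a $2^{o(m)}$ algorithm for 3-SAT with $m$ clauses~\cite{ipz}. The reductions in~\cite{lichtenstein,knuth,deberg} turn such a formula into an instance of planar monotone 3-SAT of size $O(m^2)$, for which our construction has $n=O(m^2)$ points.
\end{proof}

Finally, we return to the conjecture of Diwan et al.~\cite{diwan}. Consider a family of triangles that are empty in both $P$ and $Q$. Call it \emph{closed} if, for each of its triangles and each side of that triangle not on the convex hull, the family contains another triangle with this side, such that the two triangles lie on opposite sides of it in both sets. A compatible triangulation is a closed family. The conjecture states that, conversely, a compatible triangulation exists whenever the two convex hulls have the same edges and there is a nonempty closed family. By Theorem~\ref{thm:main}, this would imply $\mathrm{P}=\mathrm{NP}$. We can also refute it directly.

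\begin{theorem}\label{thm:counterexample}
There are two labeled point sets in general position, with the same triangular convex hull, that have a nonempty closed family of triangles but no compatible triangulation.
\end{theorem}
\begin{proof}
Take three variables $x_1,x_2,x_3$. Let $\Phi^+$ consist of the three clauses $x_i\vee x_j$, and let $\Phi^-$ consist of the three clauses $\neg x_i\vee\neg x_j$, where $i<j$. The formula $\Phi=\Phi^+\wedge\Phi^-$ is an unsatisfiable instance of planar monotone 3-SAT.

In its layout, draw a simple polygonal path $\Gamma$ between two frame vertices. At each variable in turn, $\Gamma$ runs below the left arm at height about $-20$, rises almost vertically through the center, runs above the right arm at height about $20$, and descends after the variable. It meets the segments and the short diagonals only at the three centers of the variables. The positive clauses, their legs, and the left arms of the variables lie on one side of $\Gamma$, which we call positive. The negative clauses, their legs, and the right arms lie on the other, negative side. We add the vertices of $\Gamma$ that are not yet sites as sites with static labels, in positions that respect (G). This does not affect any of the previous proofs. By Proposition~\ref{prop:sound}, the resulting sets $P$ and $Q$ have no compatible triangulation.

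Deleting the labels of the negative clauses and their legs leaves the construction for $\Phi^+$. For each of the three assignments with exactly one false variable, the proof of Proposition~\ref{prop:complete} gives a compatible triangulation of these smaller sets. We can require $T_0$ to contain $\Gamma$, since $\Gamma$ crosses no required edge. In the same way, the assignments with exactly one true variable give three compatible triangulations of the sets for $\Phi^-$.

We give a sign to every face of these six triangulations. A face coming from $T_0$ gets the sign of its side of $\Gamma$. So do the faces created at the rotors of clauses and legs. At a variable, the triangle of the rotor is positive, and each of the three faces attached to it gets the sign of the side containing its third vertex. The positive and negative faces are then separated by a path. It is obtained from $\Gamma$ by replacing the center of each variable by $a,b$ if the variable is true, and by $b,c,a$ if it is false. Thus the presence of any given edge in this path depends on the value of at most one variable.

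Let $\mathcal F$ consist of the positive faces of the three triangulations for $\Phi^+$ and the negative faces of the three triangulations for $\Phi^-$. These triangles are empty in the full sets $P$ and $Q$, because each lies within $O(\eps)$ of its own side of $\Gamma$, while the labels deleted for its triangulation are at distance $\Omega(1)$ from that side.

Take a triangle of $\mathcal F$ and a side $e$ of it that is not on the frame. If $e$ is not on the separating path, then the other face at $e$ in the same triangulation belongs to $\mathcal F$. Otherwise, we use that each variable takes both values among the three assignments for $\Phi^+$, and also among those for $\Phi^-$. So $e$ lies on the separating path of a triangulation for the other formula, and this triangulation supplies a triangle of $\mathcal F$ on the opposite side of $e$ in both sets. Hence $\mathcal F$ is closed.
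\end{proof}

\section{Conclusion}

We have shown that Saalfeld's problem is NP-complete. The hard instances consist of two almost identical point sets, in which corresponding points are at distance $O(\eps)$. The result concerns a prescribed labeling, and it leaves the conjecture of Aichholzer et al.~\cite{aahk} on unlabeled sets open. It also makes no progress on the questions about topological drawings discussed in~\cite{gpt}, such as the existence of plane Hamiltonian cycles.

In our reduction, the truth assignment is stored in the sense in which each rotor turns. This is topological information about the homeomorphism induced by the triangulation, and it is natural to ask whether it is the only source of hardness.

\begin{problem}
Suppose that we are given two labeled point sets together with a piecewise linear homeomorphism between their convex hulls that respects the labels. Can one decide in polynomial time whether some compatible triangulation induces a homeomorphism that is isotopic to the given one, relative to the points?
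\end{problem}

\end{document}
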